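\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Optimal savings: a short proof of well-posedness]{Optimal Savings with Stochastic Capital and Population: A Short Proof of Classical Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

We give a short proof of the theorem of Liu, Sethi, Wong and Yam \cite{LSWY} that the Hamilton--Jacobi--Bellman (HJB) equation of their optimal savings problem has a unique classical solution obeying certain generalized power laws. The proof rests on one explicit function, the marginal value of capital in an economy that only produces. This function cancels the unbounded production terms exactly, and it yields both a lower and an upper barrier for all values of the parameters. Existence and uniqueness then follow from textbook facts on linear parabolic equations. No stochastic analysis, weighted Sobolev space or fixed point theorem is needed. The argument uses fewer hypotheses than the original one, and it determines the marginal value of capital up to a constant factor.

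\tableofcontents

\section{Introduction}

\subsection{Literature review}
The question of how much a society should save goes back to Ramsey \cite{Ramsey}. Arrow et al. \cite{ABFS} studied it for a population whose growth is not exponential, in which case population is a state variable alongside capital. For Cobb--Douglas production and a population following a geometric Brownian motion, the HJB equation reduces to one space dimension. Morimoto and Zhou \cite{MZ} solved this case with a bounded consumption rate, and Huang and Khalili \cite{HK} allowed unbounded rates over an infinite horizon.

Liu, Sethi, Wong and Yam \cite{LSWY} let both capital and population be random and allowed a general population drift, so that the reduction is lost; see also the thesis \cite{Liu}. Their main result, \cite[Theorem 1.7]{LSWY}, is the classical well-posedness of the resulting equation. They linearize the equation for the marginal value of capital and estimate its solution, in three parameter regimes, through a Feynman--Kac formula. They then pass to the nonlinear problem by energy estimates in weighted Sobolev spaces, a compact embedding and Schauder's fixed point theorem. We know of no other proof.

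We keep three ideas from \cite{LSWY}: the marginal value is the first unknown; its lower bound holds for every consumption policy and leads to its upper bound; and uniqueness comes from a weighted maximum principle. The Bernoulli substitution behind our barriers is used in both \cite{HK} and \cite{LSWY}. Expressions of the shape \eqref{eq:Phi} below occur as one-sided bounds in \cite[Section 5]{LSWY}, and the authors note there and in their introduction that the difficulty lies in finding such bounds, which a maximum principle might then verify. Our approximation by a time delay is Tonelli's classical device; see \cite{Topolski} for another parabolic application. What we add is the exact identity \eqref{eq:transport}, the pair of barriers built on it, and the resulting construction, which needs only local estimates.

\subsection{The model and its HJB equation}
Capital $K$ and population $N$ evolve according to
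\[
dK=[F(K,N)-Nc]\,dt+\epsilon K\,dW_K,\qquad dN=f(N)\,dt+\sigma N\,dW_N,
\]
where $\epsilon,\sigma>0$ and the Brownian motions are independent. The per capita consumption $c\ge0$ is chosen to maximize the expectation of $\int_0^TNu_1(c)\,dt+N(T)u_2(K(T)/N(T))$. We impose the following conditions, all of which are among those of \cite{LSWY}.

\begin{Assumption}[Production]\label{as:F}
$F(K,N)=AK^\beta N^{1-\beta}$ with $A>0$ and $0<\beta<1$.
\end{Assumption}

\begin{Assumption}[Population drift]\label{as:f}
$f$ is Lipschitz on $[0,\infty)$ with constant $C_f$, and $f(0)=0$.
\end{Assumption}

\begin{Assumption}[Running utility]\label{as:u1}
$u_1\in C[0,\infty)\cap C^2(0,\infty)$, $u_1(0)=0$, $u_1''<0$, $u_1'(0+)=\infty$, and $0<u_1'(x)\le a_1^\gamma x^{-\gamma}$ for some $a_1>0$ and $0<\gamma<1$.
\end{Assumption}

\begin{Assumption}[Terminal utility]\label{as:u2}
$u_2\in C[0,\infty)\cap C^2(0,\infty)$, $u_2(0)=0$, and $a_2x^{-\gamma}\le u_2'(x)\le a_3x^{-\gamma}$ for some $a_2,a_3>0$.
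\end{Assumption}

For $p>0$ let $j(p):=(u_1')^{-1}(p)$ and $H(p):=\sup_{c\ge0}\{u_1(c)-cp\}=u_1(j(p))-pj(p)$. By Assumption \ref{as:u1}, both functions are $C^1$, and
\begin{equation}\label{eq:jH}
H'=-j,\qquad 0<j(p)\le a_1p^{-1/\gamma},\qquad 0\le H(p)\le u_1(j(p))\le \frac{a_1}{1-\gamma}\,p^{1-1/\gamma}.
\end{equation}
Write $\R_+^2:=(0,\infty)^2$ and $\cL:=\frac12\epsilon^2K^2\partial_K^2+\frac12\sigma^2N^2\partial_N^2+f(N)\partial_N$. The HJB equation is
\begin{equation}\label{eq:HJB}
\left\{
\begin{aligned}
&\cH[v]:=v_t+\cL v+Fv_K+NH(v_K)=0\quad\text{in }[0,T)\times\R_+^2,\\
&v(T,K,N)=Nu_2(K/N).
\end{aligned}
\right.
\end{equation}
We call a function \emph{regular} if it belongs to $C^{1,2}([0,T)\times\R_+^2)\cap C([0,T]\times\R_+^2)$. A \emph{classical solution} is a regular $v$ with $v_K>0$ that satisfies \eqref{eq:HJB}.

\subsection{The difficulties in equation \eqref{eq:HJB} and the main result}
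There are two obstacles. The function $H$ is singular at $0$, so $v_K$ must be bounded from below. Also, the equation for $v_K$ has the unbounded coefficients $F/K$ and $F_K$.

To find the right comparison function, switch off noise, consumption and population growth. Then $\dot K=F$, so $(K/N)^{1-\beta}$ increases at the constant rate $A(1-\beta)$. If the terminal utility is $x^{1-\gamma}/(1-\gamma)$, the marginal value of capital in this economy is
\begin{equation}\label{eq:Phi}
\Phi(t,K,N):=\left(\frac NK\right)^{\gamma}\left(1+A(1-\beta)(T-t)\left(\frac NK\right)^{1-\beta}\right)^{\frac{\beta-\gamma}{1-\beta}}.
\end{equation}
We shall see that restoring the omitted effects changes it only by a bounded factor.

The paper proceeds as follows. Section \ref{sec:linear} introduces the linearized equation and the classical facts we use. Section \ref{sec:pointwise} compares its solutions with $\Phi$. Section \ref{sec:nonlinear} solves the nonlinear problem and completes the proof of the next theorem.

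\begin{thm}\label{thm:main}
Under Assumptions \ref{as:F}--\ref{as:u2}, equation \eqref{eq:HJB} has exactly one classical solution $v$ for which there are constants $B_1,\dots,B_9>0$ and $\beta_1,\gamma_1\in\R$ with
\begin{gather}
B_1\left(\frac NK\right)^\gamma\le v_K\le B_2\left(\frac NK\right)^\gamma+B_3\left(\frac NK\right)^\beta\quad\text{if }\beta\ge\gamma,\tag{$\ast1$}\label{s1}\\
B_4\left(\frac NK\right)^\beta\left(B_5\left(\frac NK\right)^{\beta-1}+B_6\right)^{\frac{\gamma-\beta}{\beta-1}}\le v_K\le B_7\left(\frac NK\right)^\gamma\quad\text{if }\beta<\gamma,\tag{$\ast2$}\label{s2}\\
|v|\le B_8K^{\beta_1}+B_8N^{\gamma_1}+B_9.\tag{$\ast3$}\label{s3}
\end{gather}
Moreover, for some constant $C$ this solution satisfies
\begin{equation}\label{eq:sharp}
C^{-1}\Phi\le v_K\le C\Phi\quad\text{and}\quad 0\le v\le C(K+N)\qquad\text{on }[0,T]\times\R_+^2.
\end{equation}
\end{thm}

\begin{rem}
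The first assertion is \cite[Theorem 1.7]{LSWY}, and \eqref{eq:sharp} sharpens its estimates. We do not use conditions 3(3), 4(3) and 4(4) of \cite{LSWY}, which bound $u_1''$, $u_2''$ and $u_2'''$. In particular, $u_2$ need not be concave.
\end{rem}

\section{The linearized equation for the marginal value of capital}\label{sec:linear}

\subsection{The equation and notation}
For a given function $c=c(t,K,N)$, define the linear operator
\[
P_c\phi:=\phi_t+\cL\phi+\epsilon^2K\phi_K+(F\phi)_K-Nc\,\phi_K.
\]
Since $H'=-j$, formal differentiation of \eqref{eq:HJB} in $K$ gives the following problem for $\lambda=v_K$:
\begin{equation}\label{eq:lambda}
P_{j(\lambda)}\lambda=0\quad\text{in }[0,T)\times\R_+^2,\qquad \lambda(T,K,N)=u_2'(K/N).
\end{equation}
Throughout, we write
\[
\tau:=T-t,\quad z:=\frac NK,\quad r:=z^{1-\beta},\quad \kappa:=A(1-\beta),\quad q:=\frac{\beta-\gamma}{1-\beta},\quad \theta:=\max\Big\{0,-\frac q\gamma\Big\}.
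\]
Thus $F=AKr$ and $\Phi=z^\gamma(1+\kappa\tau r)^q$. Note that $0\le\theta<1$, because $\gamma-\beta<\gamma(1-\beta)$. The time-independent function $\Psi:=z^\gamma(1+r)^{-\gamma\theta}$ satisfies
\begin{equation}\label{eq:Psi}
\Phi\ge(1+\kappa T)^{-\gamma\theta}\,\Psi,
\end{equation}
and \eqref{eq:jH} shows that, for every $B>0$,
\begin{equation}\label{eq:cbound}
p\ge B\Psi\quad\Longrightarrow\quad z\,j(p)\le a_1B^{-1/\gamma}(1+r)^\theta.
\end{equation}
A function has \emph{polynomial growth} if its absolute value is at most $C(K+K^{-1}+N+N^{-1})^m$ for some $C,m\ge0$, uniformly in $t$. All constants may depend on the data of \eqref{eq:HJB}.

\subsection{Classical facts on linear parabolic equations}
Let $\Omega_n:=\{(K,N):(\ln K)^2+(\ln N)^2<n^2\}$. We work on cylinders $Q=[t_0,T)\times\Omega_n$ with $0\le t_0<T$, whose parabolic boundary is $\partial_pQ:=\overline Q\setminus Q$. In the variables $x=\ln K$, $y=\ln N$, the set $\Omega_n$ is a disc and
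\[
P_c=\partial_t+\tfrac12\epsilon^2\partial_x^2+\tfrac12\sigma^2\partial_y^2+\left(\tfrac12\epsilon^2+Ar-zc\right)\partial_x+\left(e^{-y}f(e^y)-\tfrac12\sigma^2\right)\partial_y+A\beta r.
\]
This is a backward heat operator with lower order terms. The coefficient $e^{-y}f(e^y)$ is bounded by $C_f$ and has Lipschitz constant at most $2C_f$. Hence the following facts apply when $c$ is H\"older continuous on $\overline Q$. In the first two, $\phi\in C^{1,2}(Q)\cap C(\overline Q)$.

\begin{enumerate}[(L1)]
\item \emph{Dirichlet problem} \cite[Chapter 2 and Section 3.4]{Friedman}. The equation $P_c\phi=0$ in $Q$ has a unique solution with given continuous values on $\partial_pQ$. If $P_c\phi\ge0$ in $Q$ and $\phi\le0$ on $\partial_pQ$, then $\phi\le0$ in $Q$.

\item \emph{Local H\"older and Schauder estimates} \cite[Chapter III, Theorem 10.1]{LSU}, \cite[Section 3.2]{Friedman}. There is $\alpha=\alpha(\epsilon,\sigma)\in(0,1)$ with the following property. Let $P_c\phi=0$ in $Q$, with $\phi(T,\cdot)$ Lipschitz, and fix $\Omega'\Subset\Omega_n$ and $T'<T$. The $C^{\alpha/2,\alpha}$ norm of $\phi$ on $[t_0,T]\times\Omega'$ is bounded in terms of the domains, $\sup_Q|\phi|$, $\sup_Q|c|$ and the Lipschitz constant of $\phi(T,\cdot)$. Its $C^{1+\alpha/2,2+\alpha}$ norm on $[t_0,T']\times\Omega'$ is bounded in terms of the domains, $\sup_Q|\phi|$ and the $C^{\alpha/2,\alpha}(Q)$ norm of $c$.

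\item \emph{Cauchy problem in one variable} \cite[Sections 1.6--1.7]{Friedman}. Let $R(t,N)$ be locally H\"older continuous on $[0,T]\times(0,\infty)$ and let $g_T(N)$ be continuous, both of polynomial growth. Then $g_t+\cL g=-R$, $g(T,\cdot)=g_T$, has a regular solution $g(t,N)$ of polynomial growth. (In the variable $y$ the data are $O(e^{m|y|})$, and the Gaussian bound on the fundamental solution preserves this growth.)
\end{enumerate}

\section{Pointwise estimates for the solution of the linearized equation}\label{sec:pointwise}

This section contains the central estimate. We consider the Dirichlet problem
\begin{equation}\label{eq:Dir}
P_c\lambda=0\quad\text{in }Q,\qquad \lambda=z^{-\gamma}u_2'(1/z)\,\Phi\quad\text{on }\partial_pQ.
\end{equation}
The boundary values lie between $a_2\Phi$ and $a_3\Phi$, and they equal $u_2'(K/N)$ at $t=T$.

\begin{thm}[Pointwise estimates]\label{thm:bounds}
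Let $c\ge0$ be H\"older continuous on $\overline Q$, and let $\lambda$ solve \eqref{eq:Dir}.
\begin{enumerate}[(i)]
\item We have $\lambda\ge b_0\Phi$, where $b_0>0$ is independent of $c$ and $Q$.
\item If $zc\le\Lambda(1+r)^\theta$ in $Q$, then $\lambda\le b_1\Phi$, where $b_1$ depends on $\Lambda$ but not otherwise on $c$ or $Q$.
\end{enumerate}
\end{thm}

Both parts come from one computation. Put $D:=z\,\partial_z$ and $\chi:=1-(1+r)^{\theta-1}\in(0,1)$. Then
\[
E:=D\ln\Phi=\gamma+(\beta-\gamma)\frac{\kappa\tau r}{1+\kappa\tau r}\in(0,1),\qquad D\chi=(1-\theta)(1-\beta)\,r(1+r)^{\theta-2}>0.
\]
From these formulas and $Dr=(1-\beta)r$, the functions $DE$, $D\chi$ and $D^2\chi$ are bounded.

\begin{lem}[Barrier identity]\label{lem:barrier}
For $M\in\R$ and $\mu\ge0$, the function $\phi:=\Phi\,e^{M\tau+\mu\chi}$ satisfies
\begin{equation}\label{eq:barrier}
\frac{P_c\phi}{\phi}=-M+S_\mu+zcE-\mu(Ar-zc)D\chi,
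\end{equation}
where $|S_\mu|\le C_\mu$ on $[0,T]\times\R_+^2$ for a constant $C_\mu$ independent of $M$ and $c$.
\end{lem}

\begin{proof}
We have $F\Phi=AN(r^{-1}+\kappa\tau)^q$ and $F\partial_K(r^{-1})=\kappa$. Hence $(\partial_t+F\partial_K)(F\Phi)=0$, that is,
\begin{equation}\label{eq:transport}
\Phi_t+(F\Phi)_K=0.
\end{equation}
On functions of $(t,z)$ we have $K\partial_K=-D$ and $N\partial_N=D$. Using \eqref{eq:transport} and $F=AKr$ in the first line, we obtain
\begin{align*}
\phi_t+(F\phi)_K&=(-M-\mu ArD\chi)\phi,\\
-Nc\,\phi_K&=zc\,(E+\mu D\chi)\phi,\\
\cL\phi+\epsilon^2K\phi_K&=\tfrac12(\epsilon^2+\sigma^2)(D^2\phi-D\phi)+\frac{f(N)}{N}D\phi=:S_\mu\phi.
\end{align*}
Their sum is \eqref{eq:barrier}. The quotients $D\phi/\phi=E+\mu D\chi$ and $D^2\phi/\phi=(E+\mu D\chi)^2+DE+\mu D^2\chi$ are bounded and do not involve $M$ or $c$. The same is therefore true of $S_\mu$.
\end{proof}

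\begin{proof}[Proof of Theorem \ref{thm:bounds}]
(i) Take $\mu=0$ and $M=-C_0$. Since $zcE\ge0$, identity \eqref{eq:barrier} gives $P_c\phi\ge0$. As $a_2\phi\le\lambda$ on $\partial_pQ$, (L1) yields $\lambda\ge a_2\phi\ge a_2e^{-C_0T}\Phi$.

(ii) Fix $\mu$ with $\mu(1-\theta)\kappa>\Lambda$. The sum of the last two terms in \eqref{eq:barrier} is at most
\[
G(r):=\Lambda(1+r)^\theta-\mu\left(Ar-\Lambda(1+r)^\theta\right)D\chi.
\]
The function $G$ is continuous on $[0,\infty)$. Since $\theta<1$, we have $r^{-\theta}G(r)\to\Lambda-\mu(1-\theta)\kappa<0$ as $r\to\infty$. Thus $G$ is bounded above, and the choice $M:=C_\mu+\sup G\ge0$ gives $P_c\phi\le0$. As $\lambda\le a_3\phi$ on $\partial_pQ$, (L1) yields $\lambda\le a_3\phi\le a_3e^{MT+\mu}\Phi$.
\end{proof}

\section{Solution of the nonlinear problem and of the HJB equation}\label{sec:nonlinear}

We solve \eqref{eq:lambda} in Subsection \ref{sec:delay} and integrate its solution in Subsection \ref{sec:integrate}. Subsection \ref{sec:unique} treats the growth and the uniqueness of $v$.

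\subsection{Existence for the nonlinear equation \eqref{eq:lambda}}\label{sec:delay}

\begin{prop}[Existence of the marginal value]\label{prop:lambda}
Problem \eqref{eq:lambda} has a regular solution $\lambda$ that is locally H\"older continuous on $[0,T]\times\R_+^2$ and satisfies $b_0\Phi\le\lambda\le b_1\Phi$ for some $b_0,b_1>0$.
\end{prop}

\begin{proof}
For $n\ge2$ let $h:=T/n$, and choose $\xi_n\in C_c^\infty(\Omega_n)$ with $0\le\xi_n\le1$ and $\xi_n=1$ on $\Omega_{n-1}$. Set $\lambda_n:=u_2'(K/N)$ for $t\ge T$. We extend $\lambda_n$ to a solution of \eqref{eq:Dir} on $[0,T)\times\Omega_n$ with the delayed coefficient
\[
c_n(t,K,N):=\xi_n(K,N)\,j\big(\lambda_n(t+h,K,N)\big).
\]
This takes $n$ linear steps. Suppose that $\lambda_n$ is known for $t\ge T-(k-1)h$, where it is positive, and H\"older continuous over the support of $\xi_n$. Then $c_n$ is known, nonnegative and H\"older continuous on $[T-kh,T]\times\overline{\Omega_n}$. By (L1), problem \eqref{eq:Dir} has a solution there, and by uniqueness it extends the previous one. It is positive by Theorem \ref{thm:bounds}(i), and H\"older continuous over the support of $\xi_n$ by (L2). This completes the induction.

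Theorem \ref{thm:bounds}(i) gives $\lambda_n\ge b_0\Phi$ for $0\le t\le T$. By \eqref{eq:Psi}, $\lambda_n\ge B\Psi$ for all $t\ge0$, with $B>0$ independent of $n$. By \eqref{eq:cbound}, $zc_n\le\Lambda(1+r)^\theta$ with $\Lambda$ independent of $n$. Theorem \ref{thm:bounds}(ii) now gives $\lambda_n\le b_1\Phi$ with $b_1$ independent of $n$.

So on each fixed cylinder, $\lambda_n$, $1/\lambda_n$ and $c_n$ are bounded uniformly for large $n$. The first estimate of (L2) bounds $\lambda_n$, and hence $c_n$, in $C^{\alpha/2,\alpha}$ on compact subsets of $[0,T]\times\R_+^2$. The second then bounds $\lambda_n$ in $C^{1+\alpha/2,2+\alpha}$ on compact subsets of $[0,T)\times\R_+^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\lambda$, locally uniformly on $[0,T]\times\R_+^2$ and locally in $C^{1,2}$ for $t<T$. Since $h\to0$, equicontinuity gives $c_n\to j(\lambda)$ along this subsequence. The equation, the terminal value and the bounds all pass to the limit.
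\end{proof}

\subsection{Existence for the HJB equation \eqref{eq:HJB}}\label{sec:integrate}
We choose a primitive of $\lambda$ with zero weighted mean in $K$. With this choice, no bound on the derivatives of $\lambda$ is required.

\begin{prop}[Recovery of $v$]\label{prop:v}
For $\lambda$ as in Proposition \ref{prop:lambda}, equation \eqref{eq:HJB} has a classical solution $v$ of polynomial growth with $v_K=\lambda$.
\end{prop}

\begin{proof}
Fix $\eta\in C_c^\infty(1,2)$ with $\int\eta=1$, and put
\[
V(t,K,N):=\int_1^2\eta(k)\int_k^K\lambda(t,s,N)\,ds\,dk.
\]
Then $V$ is regular and of polynomial growth, $V_K=\lambda$, and $\int\eta(K)V\,dK=0$ by antisymmetry in $(k,K)$. Each term of $R:=\cH[V]$ is $C^1$ in $K$, and $R_K=P_{j(\lambda)}\lambda=0$. So $R$ depends only on $(t,N)$ and equals its own $\eta$-mean. The means of $V_t$, $V_N$ and $V_{NN}$ vanish. After one integration by parts,
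\[
R(t,N)=\int_1^2\Big[\eta\,\big(F\lambda+NH(\lambda)\big)-\tfrac12\epsilon^2(K^2\eta)'\,\lambda\Big]\,dK.
\]
By Proposition \ref{prop:lambda} and \eqref{eq:jH}, the right-hand side is locally H\"older continuous on $[0,T]\times(0,\infty)$ and has polynomial growth. Also,
\[
V(T,K,N)=Nu_2(K/N)-g_T(N),\qquad\text{where } g_T(N):=\int_1^2\eta(k)Nu_2(k/N)\,dk=O(N^\gamma).
\]
Let $g$ be given by (L3) for these $R$ and $g_T$, and set $v:=V+g$. Then $v_K=\lambda$, $v$ has the required terminal value, and $\cH[v]=R+g_t+\cL g=0$.
\end{proof}

\subsection{Maximum principle, growth and uniqueness}\label{sec:unique}

\begin{lem}[Maximum principle]\label{lem:max}
Let $b(t,K,N)$ satisfy $-CK\le b\le C(K+N)$ for some $C\ge0$. Let $w$ be regular and of polynomial growth. If $w_t+\cL w+bw_K\ge0$ and $w(T,\cdot)\le0$, then $w\le0$.
\end{lem}

\begin{proof}
Let $\rho:=K^m+K^{-m}+N^m+N^{-m}$, where $m\ge1$ exceeds the growth exponent of $w$. We have
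\[
b\rho_K\le Cm\left[(K+N)K^{m-1}+K^{-m}\right]\le2Cm\rho,
\]
so $\cL\rho+b\rho_K<M\rho$ for some $M>0$. For $\delta>0$, the function $W:=w-\delta e^{M\tau}\rho$ therefore satisfies $W_t+\cL W+bW_K>0$. It tends to $-\infty$, uniformly in $t$, as $(K,N)$ leaves compact subsets of $\R_+^2$, so it attains its maximum. At a maximum point with $t<T$ we would have $W_K=W_N=0$ and $W_t,W_{KK},W_{NN}\le0$, contradicting the strict inequality. Hence $W\le\max W(T,\cdot)<0$. Now let $\delta\to0$.
\end{proof}

\begin{lem}[Comparison]\label{lem:comp}
Let $v$ be a classical solution of \eqref{eq:HJB} of polynomial growth with $v_K\ge B\Psi$ for some $B>0$. Let $\bar v$ be regular and of polynomial growth, with $\bar v_K>0$, $\cH[\bar v]\le0$ and $\bar v(T,\cdot)\ge v(T,\cdot)$. Then $v\le\bar v$.
\end{lem}

\begin{proof}
Put $c:=j(v_K)$. Then $H(v_K)=u_1(c)-cv_K$, while $H(\bar v_K)\ge u_1(c)-c\bar v_K$. So $w:=v-\bar v$ satisfies
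\[
w_t+\cL w+bw_K\ge\cH[v]-\cH[\bar v]\ge0,\qquad b:=F-Nc=K(Ar-zc).
\]
Clearly $b\le F\le A(K+N)$. By \eqref{eq:cbound}, $b/K\ge Ar-a_1B^{-1/\gamma}(1+r)^\theta$, which is bounded below because $\theta<1$. Lemma \ref{lem:max} gives $w\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and \eqref{eq:sharp}.} Let $v$ be the solution from Proposition \ref{prop:v}, so that $b_0\Phi\le v_K\le b_1\Phi$. Since $(\partial_t+\cL)(-v)=Fv_K+NH(v_K)\ge0$ and $v(T,\cdot)\ge0$, Lemma \ref{lem:max} with $b=0$ gives $v\ge0$.

Next let $\bar v:=ae^{M\tau}(K+N)$, with $a:=\max\{1,a_3/(1-\gamma)\}$ and $M:=C_f+A+H(1)$. Then $v(T,\cdot)\le aK^{1-\gamma}N^\gamma\le\bar v(T,\cdot)$. As $\bar v_K\ge1$ and $H$ is decreasing,
\[
\cH[\bar v]\le\big(-M+C_f+A+H(1)\big)\bar v=0.
\]
By \eqref{eq:Psi}, Lemma \ref{lem:comp} applies and gives $v\le\bar v$. This proves \eqref{eq:sharp}.

\emph{The estimates \eqref{s1}--\eqref{s3}.} Estimate \eqref{s3} holds with $\beta_1=\gamma_1=1$. Recall that $\Phi=z^\gamma(1+\kappa\tau r)^q$, and note that $z^\gamma r^q=z^\beta$. If $\beta\ge\gamma$, then $q\ge0$ and $z^\gamma\le\Phi\le C(z^\gamma+z^\beta)$, which gives \eqref{s1}. If $\beta<\gamma$, then $q<0$ and $z^\gamma(1+\kappa Tr)^q\le\Phi\le z^\gamma$. This gives \eqref{s2}, whose left-hand side equals $B_4z^\gamma(B_5+B_6r)^q$.

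\emph{Uniqueness.} Whatever the constants, the lower bound in \eqref{s1} or \eqref{s2} implies $v_K\ge B\Psi$ for some $B>0$, and \eqref{s3} implies polynomial growth. Given two classical solutions with these properties, Lemma \ref{lem:comp} shows that each is at most the other.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABFS}
K.~J. Arrow, A.~Bensoussan, Q.~Feng and S.~P. Sethi, Optimal savings and the value of population, \emph{Proc. Natl. Acad. Sci. USA} 104 (2007), 18421--18426.

\bibitem{Friedman}
A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, Englewood Cliffs, NJ, 1964.

\bibitem{HK}
Y.-J. Huang and S.~Khalili, Optimal consumption in the stochastic Ramsey problem without boundedness constraints, \emph{SIAM J. Control Optim.} 57 (2019), 783--809; arXiv:1805.07532.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, RI, 1968.

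\bibitem{Liu}
H.~Liu, \emph{On the well-posedness of classical solutions to non-canonical parabolic equations arising from macroeconomics}, Thesis, The University of Hong Kong, 2021.

\bibitem{LSWY}
H.~Liu, S.~P. Sethi, T.~K. Wong and S.~C.~P. Yam, Optimal savings and value of population in a stochastic environment: transient behavior, arXiv:2402.10768, 2024.

\bibitem{MZ}
H.~Morimoto and X.~Y. Zhou, Optimal consumption in a growth model with the Cobb--Douglas production function, \emph{SIAM J. Control Optim.} 47 (2008), 2991--3006.

\bibitem{Ramsey}
F.~P. Ramsey, A mathematical theory of saving, \emph{Economic Journal} 38 (1928), 543--559.

\bibitem{Topolski}
K.~A. Topolski, On the Tonelli method for the degenerate parabolic Cauchy problem with functional argument, \emph{Opuscula Math.} 34 (2014), 425--441.

\end{thebibliography}

\end{document}
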